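\documentclass[a4paper,12pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem*{thm-main}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hpol}{h_{\mathrm{pol}}}
\newcommand{\oU}{\overline{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Transitive dendrite maps with slowest orbit growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Byszewski, Falniowski and Kwietniak [Ergod. Th. \& Dynam. Sys. (2017) \textbf{37}] found a weakly mixing map of the universal dendrite with zero topological entropy. We determine exactly how slowly the number of $(n,\eps)$-separated orbits of a transitive dendrite map can grow. The growth is always superlinear, and every superlinear bound is met by a mixing map on every dendrite without free arcs. If periodic points are required to be dense, the slowest growth is quadratic. We also find all values of the polynomial entropy in both cases.
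\end{abstract}

\maketitle

\section{Introduction}

Transitivity forces positive topological entropy on trees and, by a theorem of Dirb\'ak, Snoha and \v{S}pitalsk\'y \cite{DSS}, on every dendrite with a free arc. Baldwin \cite{Baldwin} asked whether this remains true for all dendrites. \v{S}pitalsk\'y \cite{S} showed that many dendrites carry exact maps with dense periodic points and arbitrarily small positive entropy (see \cite{KOT} for mixing maps of the Gehman dendrite). The question was settled by Byszewski, Falniowski and Kwietniak \cite{BFK}. Adapting a construction of Hoehn and Mouron \cite{HM}, they obtained a map of the Wa\.zewski universal dendrite which has zero entropy and is proximal and weakly mixing, but not mixing.

Zero entropy means that the maximal number $s(n,\eps)$ of $(n,\eps)$-separated points grows subexponentially. In \cite{BFK} this is deduced from the variational principle, which gives no rate. Here we find the optimal rate (the complete statement is in Section~\ref{sec:main}).

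\begin{thm-main}[short version]
Every transitive dendrite map satisfies $s(n,\eps)/n\to\infty$ for some $\eps>0$. Conversely, if $a_n/n\to\infty$, then every dendrite without free arcs has a mixing, proximal map with $s(n,\eps)=O(a_n)$ for all $\eps>0$. It also has a mixing map with dense periodic points and $s(n,\eps)=O(n^2)$ for all $\eps>0$, and this order of growth cannot be lowered.
\end{thm-main}

We also prove that the polynomial entropies \cite{Marco} of transitive maps of such a dendrite fill the interval $[1,\infty]$. Those of transitive maps with a fully supported invariant measure fill $[2,\infty]$. For comparison, Roth, Roth and Snoha \cite{RRS} realized the values in $[2,\infty]$ by dendrite maps with no transitivity requirement, and asked about the values in $(0,1)\cup(1,2)$. Dendrite homeomorphisms have polynomial entropy $0$ or $1$ \cite{DK}. The threshold between linear and superlinear growth has an analogue for measure-theoretically mixing subshifts, due to Creutz \cite{Creutz}.

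From \cite{HM,BFK} we take the idea of delaying orbits in a chain of pieces which shrink to a fixed point. We combine it with fast approximation in the spirit of Anosov and Katok \cite{AK}. To get mixing at almost no cost we use slowly modulated periodic patterns, a device reminiscent of Katznelson and Weiss \cite{KW}. The lower bounds rest on a Morse--Hedlund type argument, together with the familiar observation that a non-recurrent point contributes a factor $n$ to $s(n,\eps)$ (compare \cite{DK,RRS}).

\section{Basic definitions}

A \emph{dendrite} is a nondegenerate locally connected continuum without simple closed curves. We use the standard facts about dendrites from \cite[Chapter X]{Nadler}. Points $x,y$ of a dendrite $X$ are joined by a unique, possibly degenerate, arc $[x,y]$, and this arc lies in every connected set containing $x$ and $y$. A point is an \emph{end point}, a \emph{cut point} or a \emph{ramification point} if its complement has one, at least two or at least three components, respectively. A nondegenerate arc is \emph{free} if it contains no ramification point except possibly its ends. A \emph{branch} with \emph{root} $c$ is a component $U$ of $X\setminus\{c\}$, where $c$ is a cut point. It is open, it contains an end point of $X$, its complement is connected, and $\oU=U\cup\{c\}$. The cut points lying in a connected open set form a dense connected subset of it.

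We fix a convex metric $d$ on $X$ \cite{Bing}, so that every arc is isometric to an interval. Our statements do not depend on this choice. For a subdendrite $K$, the first point retraction $r_K\colon X\to K$ sends each point to the nearest point of $K$. It is $1$-Lipschitz, and $r_Kr_{K'}=r_K$ if $K\subset K'$. The components of $X\setminus K$ are branches with roots in $K$, and only finitely many of them have diameter above a given positive number. In particular, if $X$ has no free arc, then every nonempty open set contains two disjoint branches.

All maps are continuous. For $f\colon X\to X$ and nonempty open sets $U,V$, consider the set of $n\ge1$ with $f^n(U)\cap V\ne\emptyset$. The map is \emph{transitive} if this set is always nonempty, \emph{weakly mixing} if it always contains arbitrarily long intervals, and \emph{mixing} if it is always cofinite. For a transitive dendrite map these sets are infinite, $f$ is onto, proper closed invariant sets are nowhere dense, and no iterate is constant on a nonempty open set. All iterates of a weakly mixing map are transitive. A point is \emph{minimal} if it belongs to a minimal set, and $f$ is \emph{proximal} if it has only one minimal point. A \emph{full orbit} is a sequence $(x_t)_{t\in\Z}$ with $f(x_t)=x_{t+1}$.

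For $1\le n\le\infty$ let $d_n(x,y)=\sup_{0\le j<n}d(f^jx,f^jy)$. We write $s(n,\eps)=s_f(n,\eps)$ for the largest size of a set whose points have mutual $d_n$-distances greater than $\eps$. The \emph{polynomial entropy} is
\[
\hpol(f)=\lim_{\eps\to0}\limsup_{n\to\infty}\frac{\log s(n,\eps)}{\log n}.
\]
Clearly $\hpol(f^N)\le\hpol(f)$. We say that $f$ \emph{has growth $O(a_n)$} if $s(n,\eps)=O(a_n)$ for every $\eps>0$, with a constant that may depend on $\eps$. Two words or sequences with letters in $X$ are \emph{$\eps$-close} if their corresponding letters are at distance at most $\eps$. Intervals of times are intervals of integers.

\section{The main theorem}\label{sec:main}

\begin{thm-main}
Let $X$ be a dendrite and let $(a_n)$ be a positive sequence with $\log a_n=o(n)$.
\begin{enumerate}[\rm(A)]
\item The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $X$ has a transitive map with growth $O(a_n)$;
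\item $X$ has a mixing map with growth $O(a_n)$;
\item $X$ has a weakly mixing, not mixing map with growth $O(a_n)$;
\item $X$ has no free arc and $a_n/n\to\infty$.
\end{enumerate}
The maps in {\rm(ii)} and {\rm(iii)} can be chosen so that every cut point is eventually mapped to a fixed point $o$, and the Dirac measure at $o$ is the only invariant probability measure. They are then proximal, and all their transitive points are end points.
\item The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $X$ has a transitive map with dense minimal points and growth $O(a_n)$;
\item $X$ has a mixing map with dense periodic points and growth $O(a_n)$;
\item $X$ has no free arc and $\liminf a_n/n^2>0$.
\end{enumerate}
\item If $X$ has no free arc, then the set of values of $\hpol$ is $[1,\infty]$ on transitive maps of $X$, and $[2,\infty]$ on transitive maps with a fully supported invariant probability measure. Every value is attained by a mixing map of zero topological entropy, which in the second case has dense periodic points.
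\end{enumerate}
\end{thm-main}

By the argument given in \cite{BFK}, the proximal maps in (A) are also Li--Yorke chaotic and not DC$_2$-chaotic. So those in (A)(iii) have all six properties listed in the main theorem of that paper.

The lower bounds are proved in \S\S\ref{ss:gates}--\ref{ss:lower} and the maps are constructed in \S\S\ref{ss:stages}--\ref{ss:proof}.

\subsection{Gates}\label{ss:gates}

A \emph{gate} for $f$ is a branch $U$, with root $c$, such that $\oU$ is disjoint from the closure of $\{f^n(c):n\ge1\}$.

\begin{lemma}\label{lem:gate}
If $f\colon X\to X$ is transitive and has zero entropy, then $X$ has no free arc and $f$ has a gate.
\end{lemma}

\begin{proof}
Like every dendrite map, $f$ has a fixed point $o$, so it is not minimal. A transitive non-minimal map of a compact metric space with a free interval has positive entropy \cite[Theorem C]{DSS}. Hence $X$ has no free arc.

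Call a nondegenerate arc $J$ \emph{returning} if $f^m(J)\cap J\neq\emptyset$ for some $m\ge1$. Its orbit is then the union of the connected sets $O_i=\bigcup_{j\ge0}f^{mj+i}(J)$, $0\le i<m$.

\emph{Step 1: some returning arc has a non-dense orbit.} Suppose not. Say that $y'$ is \emph{beyond} $y$ if $y\in[o,y']\setminus\{o,y'\}$. The points beyond a cut point $y\neq o$ form a nonempty open set. Fix a cut point $x\ne o$. The arc $\Gamma=[o,x]$ is returning, so $f^k(\Gamma)$ contains a point beyond $x$ for some $k\ge1$. Thus $\Gamma\subset f^k(\Gamma)$. For some $i<k$ the increasing union $\Delta=\bigcup_jf^{kj+i}(\Gamma)$ is dense in a nonempty open set, and hence in two disjoint branches $U_1,U_2$ not containing $o$.

Each $U_l$ contains a returning arc $J_l$ whose ends are cut points. Indeed, take $m\ge1$ and a nonempty connected open set $V\subset U_l\cap f^{-m}(U_l)$. The $f^m$-image of the set of cut points in $V$ is connected and nondegenerate, so it contains a cut point. It suffices to let $J_l$ contain this point and a cut point in $V$ mapped to it.

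Choose a point of $\Delta$ beyond each of the four ends of $J_1$ and $J_2$, and choose $n\ge1$ such that $f^n(\Gamma)$ contains the four chosen points. We may assume that $f^n(x)\notin U_1$. Put $J=J_1$ and let $y\in J$. Then $y\in[o,u]$ for an end $u$ of $J$. Let $u'=f^n(a)$, $a\in\Gamma$, be the point chosen beyond $u$. The connected set $X\setminus U_1$ contains $o$ and $f^n(x)$ but not $y$, so $y$ separates $u'$ from both $o$ and $f^n(x)$. Therefore
\[
y=f^n(y_1)=f^n(y_2)\quad\text{for some }y_1\in[o,a],\ y_2\in[a,x].
\]
The distances $d(y,o)$ and $d(y,u')\ge d(u,u')$ are bounded away from zero. By uniform continuity there is $\gamma>0$, independent of $y$, with $d(o,y_1)>\gamma$ and $d(y_1,y_2)\ge d(y_1,a)>\gamma$. In particular $y_1,y_2\in[x',x]$, where $x'\in\Gamma$ and $d(o,x')=\gamma$.

The sets $O_i$ associated with $J$ have dense union and are mapped cyclically into one another, so $o$ lies in the closure of each of them. One of them contains a point beyond $x$, and hence contains $x'$ and $x$. Its partial unions are connected, so $[x',x]\subset\bigcup_{j\le N}f^j(J)$ for some $N$.

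Thus every $y\in J$ is the last point of two orbit segments which start in $J$, have at most $n+N$ steps, and are more than $\gamma$ apart $n$ steps before the end. Repeat this $q$ times and prolong the resulting segments backwards to a common length. We get $s(q(n+N)+1,\gamma)\ge2^q$, which contradicts zero entropy.

\emph{Step 2.} Let $Y$ be the closure of the orbit of an arc $J$ given by Step 1. It is invariant and nowhere dense, and it has finitely many components. Removing $k$ inner points of $J$ cuts $X$ into at least $k+1$ open pieces, so $X\setminus Y$ has infinitely many components. By uniqueness of arcs, each of them has at most one boundary point in each component of $Y$, and at most one of them has boundary points in two given components of $Y$. Hence some component $V$ of $X\setminus Y$ has a single boundary point $v$.

Let $V^\circ$ be the set of cut points in $V$, and let $n\ge1$ be least such that $f^n(V^\circ)$ meets $Y\cup V$. For $j<n$ the connected set $f^j(V^\circ)$ lies in one component of $X\setminus Y$. If $f^n(V^\circ)$ missed $Y$, it would lie in $V$. Then $\bigcup_{j<n}f^j(\overline V)$ would be a proper closed invariant set with nonempty interior, which is impossible. So $f^n(c)\in Y$ for some $c\in V^\circ$, and the orbit of $f(c)$ stays in the closed set $X\setminus V$. A component $U$ of $X\setminus\{c\}$ which does not contain $v$ satisfies $\oU\subset V$. It is a gate.
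\end{proof}

\subsection{Lower bounds}\label{ss:lower}

In this subsection $f$ is transitive and $U$ is a gate with root $c$. A \emph{visit} of a full orbit $(x_t)$ is a time $t$ with $x_t\in\oU$.

\begin{lemma}\label{lem:rep}
For every $L\ge1$ there is $\gamma_L>0$ such that $D_L(n)=s(2n,\gamma_L)/n$ has the following property. If $S$ is a set of more than $D_L(n)$ visits of a full orbit, then there are $u<u'$ in $S$ such that, with $p=u'-u$,
\begin{itemize}
\item[\rm(R)] whenever $\tau\in[u'-n,u']$ and exactly one of $\tau$, $\tau-p$ is a visit, neither of them is followed by a visit within $L$ steps.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\gamma_L$ smaller than the distance from $\oU$ to the orbit of $f(c)$, and so small that $d(y,c)\le\gamma_L$ implies $f^j(y)\notin\oU$ for $1\le j\le L$.

For $u\in S$ consider the set of points $y$ such that, for $0\le j\le n$, we have $f^j(y)\in\oU$ exactly when $u-n+j$ is a visit. This set contains $x_{u-n}$ and does not contain $f(c)$, so it has a boundary point $y_u$. We have $f^n(y_u)\in\oU$, and hence $f^j(y_u)\neq c$ for $j<n$. Membership in $\oU$ is locally constant away from $c$. It follows that $y_u$ belongs to the set and that $f^n(y_u)=c$.

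Suppose that $d_n(y_u,y_{u'})>\gamma_L$ for all $u\ne u'$. Choose an $f^i$-preimage of $y_u$ for each $u\in S$ and $0\le i<n$. Preimages with the same $i$ are $(2n,\gamma_L)$-separated. So are those with $i<i'$, because at time $i'+n$ one is at $f^{i'-i}(c)$ and the other at $c$. This gives $n|S|\le s(2n,\gamma_L)$, a contradiction.

Hence $d_n(y_u,y_{u'})\le\gamma_L$ for some $u<u'$. If $j\le n$ and exactly one of $f^j(y_u)$, $f^j(y_{u'})$ lies in $\oU$, then the arc between them contains $c$. Both are then within $\gamma_L$ of $c$, so their next $L$ iterates avoid $\oU$. In particular $j+L<n$, and (R) follows.
\end{proof}

\begin{proposition}\label{prop:lower}
\leavevmode
\begin{enumerate}[\rm(a)]
\item There is $\eps>0$ with $s(n,\eps)/n\to\infty$.
\item If $U$ contains a minimal point, then $\liminf s(n,\eps)/n^2>0$ for some $\eps>0$.
\item If $\hpol(f)<2$, then $\mu(U)=0$ for every invariant probability measure $\mu$.
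\end{enumerate}
\end{proposition}

\begin{proof}
Points near $f(c)$ avoid $\oU$ for a long time. So transitivity gives:
\begin{itemize}
\item[$(*)$] for every nonempty open set $\Omega$ and every $N$, some full orbit has $x_0\in\Omega$ and has $N$ consecutive negative times which are not visits.
\end{itemize}

(a) Choose $m\ge1$ with $\Omega=U\cap f^{-m}(U)\ne\emptyset$. A boundary point $y$ of $\Omega$ has $y,f^m(y)\in\oU$, so $y\neq c$ and $f^m(y)=c$. Given $r$, choose times $0\le t_1<\dots<t_r$, with differences greater than $m$, such that $\Omega'=\bigcap_if^{-t_i}(U)\ne\emptyset$. Take a full orbit with $x_0\in\Omega$ very close to $y$ and with $x_T\in\Omega'$ for some $T\ge1$. Then $0$, $m$ and all $T+t_i$ are visits, and there is no visit in $(m,t_r]$.

If $n\ge T+t_r$ and $r>D_m(n)$, Lemma~\ref{lem:rep} applied to $\{T+t_i\}$ gives $p\in(m,t_r]$, and (R) fails at $\tau=p$. So $D_m(n)\ge r$ for all large $n$. Since $r$ is arbitrary and $s$ is monotone in $n$, this proves (a).

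(b) There is $L$ such that the orbit of the minimal point meets $U$ during any $L$ consecutive times. Given $n$, apply $(*)$ with $N=L$ to a sufficiently small neighbourhood of that point. Let $t_0$ be the last time $\le0$ which is immediately preceded by $L$ non-visits. Then $t_0$ is a visit, and any $L$ consecutive times in $[t_0,t_0+n)$ include a visit. Let $S$ be the set of visits in this interval.

Suppose that $|S|>D_L(n+L)$, and take $u,u',p$ from Lemma~\ref{lem:rep}. There is a visit $\tau\in[t_0+p-L,t_0+p)\subset[u'-n-L,u']$. The time $\tau-p$ is not a visit, but it is followed by the visit $t_0$ within $L$ steps. This contradicts (R). Hence $D_L(n+L)\ge|S|\ge\lfloor n/L\rfloor$, which proves (b).

(c) Choose $\beta\in(0,1)$ with $\hpol(f)<1+\beta$. Then $D_L(n)=o(n^\beta)$ for every $L$. Suppose that $\mu(U)>0$, and choose $m\ge1$ such that $\Omega=U\cap f^{-m}(U)$ has positive measure. For a full orbit, let $E$ be the set of $t$ such that $t$ and $t+m$ are both visits. Fix $L_0>m$ such that $2(m+1)D_m(F)\le F^\beta$ for all $F\ge L_0$.

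\emph{Claim. Let $H>L\ge L_0$ and $t\in E$. Suppose that $(t+m,t+m+L]$ contains no visit and that $(t,t+H]$ contains more than $H^\beta$ visits. Then $|E\cap(t-F,t+F]|\le F^\beta$ for some $F\in(L,H)$.}

Call an integer $q>m$ a \emph{match} if all elements of $(E\cap(t-q,t])+q$ are visits. In that case $t+q$ is a visit, so $q>L$. If $F\ge L$ and no match is smaller than $F$, then $(t,t+F]$ contains at most $F^\beta/2$ visits. Otherwise, taking every $(m+1)$-st visit, we would get more than $D_m(F)$ visits with differences in $(m,F)$. Lemma~\ref{lem:rep} would give $u,u',p$ with $(t,t+p]\subset[u'-F,u']$, and by (R) the number $p<F$ would be a match.

Applied to $F=H$, this shows that there is a match smaller than $H$. Let $F$ be the least match. Each of $E\cap(t-F,t]$ and $E\cap(t,t+F]$ has at most as many elements as there are visits in $(t,t+F]$, that is, at most $F^\beta/2$. The claim follows.

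By the ergodic theorem, the times at which the orbit of some point $y$ lies in $\Omega$ have density $3\theta>0$. Choose $L\ge L_0$ with
\[
8\sum_{2^j>L/2}2^{-j(1-\beta)}\le\theta .
\]
Let $E_0$ and $E_1$ be the sets of these times in $[0,\ell)$ and $[\ell,2\ell)$, and put $H=3\ell$. Take $\ell$ so large that
\[
|E_0|,|E_1|\ge2\theta\ell,\qquad H>L,\qquad \theta\ell>\max\{H^\beta,D_L(H+m)\}.
\]

Delete points from $E_0$ one at a time, for as long as possible, according to this rule: $t$ may be deleted if, for some $F\in(L,H)$, at most $F^\beta$ of the points still present lie in $(t-F,t+F]$. Consider the points deleted with $F\in[2^j,2^{j+1})$. Any $2^j$ consecutive integers contain at most $2^{(j+1)\beta}$ of them, as one sees by looking at the first one deleted. So the total number of deleted points is at most
\[
\sum_{L/2<2^j<H}(\ell2^{-j}+1)2^{(j+1)\beta}\le\theta\ell .
\]
The remaining set $G$ has at least $\theta\ell$ elements, and
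\begin{equation}\label{eq:core}
|G\cap(t-F,t+F]|>F^\beta\quad\text{for all }t\in G,\ F\in(L,H).
\end{equation}

By $(*)$ there is a full orbit with $E\supset E_0\cup E_1$ and with $\ell$ consecutive negative non-visits. We obtain a contradiction by constructing integers $v_{-1}=\ell>v_0=0>v_1>\dots$, with consecutive differences at most $\ell$, such that $G+v_i\subset E$ for all $i\ge0$.

Suppose that $v=v_i$ is given, $i\ge0$. Some earlier term $v'$ lies in $[v+\ell,v+2\ell)$, and $S=E\cap[v',v'+\ell)$ has at least $\theta\ell$ elements. Apply Lemma~\ref{lem:rep} to $S+m$ with $n=H+m$. We get $p\in[1,\ell)$ such that (R) holds for all $\tau\in[v,v+\ell+m)$. Let $t\in G+v$. Since $S\subset(t,t+H]$, the claim and \eqref{eq:core} show that $t+m$ is followed by a visit within $L$ steps. So is $t$, because $m<L$. By (R), both $t-p$ and $t+m-p$ are visits. Thus we can put $v_{i+1}=v-p$.
\end{proof}

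\subsection{Stages}\label{ss:stages}

In the constructions that follow, $X$ has no free arc. Fix an arc $I=[o,o']$ whose ends are distinct cut points, and scale the metric so that $d(o,o')=4$. For a subdendrite $K$, let $K^\circ$ be the set of cut points of $X$ lying in $K$. A \emph{stage} is a subdendrite $K\supset I$ with a map $f\colon K\to K$ such that $f(I)=\{o\}$ and:
\begin{enumerate}
\item[(S1)] for each $\rho>0$ the set $\{x\in K:d(o,x)\ge\rho\}$ lies in a finite tree contained in $K$;
\item[(S2)] $f(K^\circ)\subset K^\circ$, and each arc in $K^\circ$ is mapped to $\{o\}$ by some iterate;
\item[(S3)] each $z\in K^\circ$ has a backward orbit $z=z^0,z^1,\dots$ in $K^\circ$ which tends to $o$ and satisfies $f([o,z^{i+1}])=[o,z^i]$ for all large $i$.
\end{enumerate}
By (S2), the metrics $d$ and $d_\infty$ are uniformly equivalent on every arc in $K^\circ$. When a stage is extended, the map is never changed where it is already defined, so we always call it $f$.

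A \emph{program} is a sequence $x=(x_j)_{j\in\Z}$ in $K^\circ$, with $x_j=o$ for $j<0$, which for some $P\ge1$ is either \emph{finite} ($x_j=o$ for $j\ge P$) or \emph{periodic} ($x_{j+P}=x_j$ for $j\ge0$). An \emph{exit} of $x$ is $x$ itself or any sequence
\[
(\dots,x_{m-2},x_{m-1},w,f(w),f^2(w),\dots),\qquad w\in[f(x_{m-1}),x_m].
\]

\begin{lemma}\label{lem:attach}
Let $K$ be a stage, $x$ a program and $\eta>0$. There is a stage $K'$ extending $K$ such that:
\begin{enumerate}[\rm(a)]
\item for $y\in K'\setminus K$, the sequence $(r_Kf^iy)_{i\ge0}$ is $\eta$-close to a tail of an exit of $x$;
\item some full orbit $(e_j)$ in $K'$ is $\eta$-close to $x$, and $e_0$ is a periodic point if $x$ is periodic;
\item for every $\eps>0$, the set $K'\setminus K$ can be covered by $O(n)$ sets of $d_n$-diameter at most $\eps$ if $x$ is finite, and by $O(n^2)$ such sets if $x$ is periodic;
\item if $x$ is finite, then $K'\setminus K$ consists of cut points of $X$.
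\end{enumerate}
If $x$ is finite and $z\notin K$ is a cut point with $r_K(z)=x_q$ for some $q\in[0,P)$, then we may require $z\in K'$ in place of {\rm(b)}.
\end{lemma}

\begin{proof}
Let $T\subset K^\circ$ be the tree spanned by $I$ and the points $x_j$. By (S2), $T^*=\bigcup_{i\ge0}f^i(T)$ is an invariant subdendrite of $K^\circ$ which some iterate maps to $\{o\}$. Choose $\eta'\in(0,\eta/2)$ such that $d<\eta'$ implies $d_\infty<\eta$ on $T^*$.

A nondegenerate subarc of $T$ avoiding $o$ contains infinitely many ramification points of $X$, but by (S1) only finitely many of $K$. So it contains roots of arbitrarily small components of $X\setminus K$. For $j<P$ choose distinct components of $X\setminus K$, of diameter less than $\eta'$, with roots $b_j\in T$ such that
\[
d(b_j,x_j)<\eta',\qquad d(f(b_j),f(x_j))<\eta'.
\]
We also require that $b_j\in I$ for $j<0$ and that $b_j\to o$ as $j\to-\infty$. Choose a point $e_j$ in the $j$-th component: a cut point if $x$ is finite, and an end point of $X$ if $x$ is periodic. For $j\ge P$ put $b_j=e_j=o$ in the finite case, and $b_j=b_{j-P}$, $e_j=e_{j-P}$ in the periodic case. For the last assertion of the lemma, begin instead by taking $b_q=x_q$ and $e_q=z$, whatever the size of the component containing $z$.

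Let $W_j=[b_j,e_j]$, parametrized from $b_j$ to $e_j$ at constant speed by $\varphi_j\colon[0,1]\to W_j$. Put $K'=K\cup\bigcup_jW_j$ and $F_j=[f(b_{j-1}),b_j]\subset T^*$. Extend $f$ by mapping the first half of $W_{j-1}$ at constant speed onto $F_j$, from $f(b_{j-1})$ to $b_j$, and by setting
\begin{equation}\label{eq:rule}
f(\varphi_{j-1}(t))=\varphi_j(2t-1)\qquad(1/2\le t\le1).
\end{equation}
Since $f(I)=\{o\}$, we have
\begin{equation}\label{eq:tail}
f([o,e_{j-1}])=[o,e_j]\qquad(j\le0).
\end{equation}
These arcs shrink to $o$ as $j\to-\infty$. Hence $K'$ is a subdendrite, $f$ is continuous, and (S1) holds. Properties (b) and (d) are clear.

An arc in $(K')^\circ$ is contained in the union of an arc of $K^\circ$ and at most two subarcs of the $W_j$. In the periodic case these subarcs omit the points $e_j$. By \eqref{eq:rule}, their points stay in $(K')^\circ$ and enter $T^*$ after a bounded number of steps. This gives (S2). For a new cut point $\varphi_j(t)$, $j<P$, the backward orbit $\varphi_{j-i}(1-2^{-i}(1-t))$, $i\ge0$, verifies (S3).

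An orbit starting in $W_j\setminus K$ runs through $W_j,W_{j+1},\dots$, where its projections to $K$ are $b_j,b_{j+1},\dots$. It does so forever, or until it enters $K$ at a point of some $F_m$. Now
\[
F_m\subset[f(b_{m-1}),f(x_{m-1})]\cup[f(x_{m-1}),x_m]\cup[x_m,b_m]\subset T^*,
\]
so each point of $F_m$ is within $d_\infty$-distance $\eta$ of $[f(x_{m-1}),x_m]$. This proves (a).

For (c), call a set \emph{small} if its $d_n$-diameter is at most $\eps$. In the finite case, (S2) shows that each fixed $W_j$ is covered by $O(1)$ small sets. In the periodic case $O(n)$ small sets suffice. To see this, choose $i_0$ with $2^{-i_0}\diam X\le\eps$. The part of $W_j$ with $t\le1-2^{-i_0}$ is an arc in $(K')^\circ$, and the part with $t\ge1-2^{-i_0-n}$ is small. For $i_0\le i<i_0+n$, the part with $1-2^{-i}\le t\le1-2^{-i-1}$ keeps diameter at most $\eps$ for $i-i_0$ steps, after which it is one of finitely many arcs in $(K')^\circ$. So it is covered by a number of small sets bounded independently of $i$ and $n$.

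Choose $N\ge1$ with $d(o,e_j)\le\eps/2$ for $j\le-N$. By \eqref{eq:tail}, a cover of $[o,e_{-N}]\subset I\cup W_{-N}$ by small sets pulls back to a cover of each $[o,e_j]$, $j<-N$, by the same number of small sets. Moreover, the union of all $W_j$ with $j<-N-n$ is small. Only $n+O(1)$ arcs $W_j$ remain, and (c) follows.
\end{proof}

The same construction produces an initial stage $K_0$. Put $f=o$ on $W_0=I$, with $b_0=o$ and $e_0=o'$. Attach arcs $W_j$, $j<0$, as in the finite case, and define $f$ on them as above. The proof shows that $K_0$ is a stage, that $K_0=K_0^\circ$, and that $f|_{K_0}$ has growth $O(n)$.

\subsection{Blocks}

Our programs will be concatenations of letters $o$ and of words $B_a(z)$, called \emph{blocks}, which are given by the next lemma. When writing a program we omit the infinite strings of letters $o$ at its ends. A \emph{truncation} of such a program is the program itself, or a sequence obtained by replacing one occurrence of a block $B_a(z)$ by any $B_{a'}(z)$ and all later letters by $o$.

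\begin{lemma}\label{lem:blocks}
Let $K$ be a stage, $Z\subset K^\circ$ a finite set and $\eps>0$. There are integers $M,\kappa$ such that for every $\nu\ge1$ one can find $p\ge\nu$ and words $B_a(z)$ of length $p$ over $K^\circ$, for $z\in Z$ and $0\le a\le M$, with the following properties.
\begin{enumerate}[\rm(a)]
\item $B_0(z)=o^p$, and $B_a(z)$ is $\eps$-close to $B_{a+1}(z)$. The block $B(z):=B_M(z)$ has the letter $z$ at a position $i_*$ which does not depend on $z$.
\item Outside the last $\kappa$ positions of a block, which we call \emph{active}, all its letters are within $\eps$ of $o$.
\item Let $K'$ be any stage extending $K$, and let $\cP$ be a finite family of programs made of these blocks and letters $o$. Apply Lemma~\ref{lem:attach} to the members of $\cP$ in turn, starting from $K'$, with a sufficiently small $\eta\le\eps$. The resulting stage $K''$ satisfies
\begin{equation}\label{eq:commute}
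d(r_{K'}f^jy,f^jr_{K'}y)\le\eps\qquad(y\in K'',\ 0\le j\le\nu).
\end{equation}
For $y\in K''\setminus K'$, the sequence $(r_{K'}f^jy)_{j\ge0}$ is $2\eps$-close to a tail of a truncation of a member of $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take backward orbits $(z^i)$ from (S3). Choose $i_0$ such that $d(o,z^i)\le\eps$ and $f([o,z^{i+1}])=[o,z^i]$ for all $i\ge i_0$ and $z\in Z$. Choose $\kappa>i_0$ such that $f^\kappa$ maps all the arcs $[o,z^{i_0}]$ to $\{o\}$. For a suitable $M$, each of these arcs is divided by points $o=u_0,u_1,\dots,u_M=z^{i_0}$ into subarcs of $d_\infty$-diameter at most $\eps$.

Given $\nu$, choose $\delta>0$ such that every sequence $\xi$ in $K$ with $d(f(\xi_m),\xi_{m+1})\le\delta$ for all $m$ satisfies
\begin{equation}\label{eq:pseudo}
d(\xi_{m+j},f^j(\xi_m))\le\eps/3\qquad(0\le j\le\nu).
\end{equation}
Choose $i_*\ge\max\{i_0,\nu\}$ with $d(o,z^{i_*})\le\delta$ for all $z\in Z$, and put $p=i_*-i_0+\kappa$. For each $z$ pick $y_a\in[o,z^{i_*}]$ with $f^{i_*-i_0}(y_a)=u_a$, taking $y_0=o$ and $y_M=z^{i_*}$. Define
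\[
B_a(z)=(y_a,f(y_a),\dots,f^{p-1}(y_a)).
\]
Then (a) and (b) hold. Moreover $f^p(y_a)=o$, and each point of $[o,z^{i_*}]$ is within $d_\infty$-distance $\eps$ of some $y_a$.

A program $x\in\cP$ satisfies $f(x_{m-1})=x_m$ unless a block starts at $m$, in which case $[f(x_{m-1}),x_m]=[o,y_a]$. So every exit $\xi$ of $x$ lies in $K$, is $\eps$-close to a truncation, and satisfies \eqref{eq:pseudo}. Take $\eta\le\eps/3$ so small that $d\le\eta$ implies $d_{\nu+1}\le\eps/3$ on $K'$. Let $y\in K''\setminus K'$. Since $r_{K'}$ is $1$-Lipschitz, Lemma~\ref{lem:attach}(a) shows that $(r_{K'}f^jy)_{j\ge0}$ is $\eta$-close to a tail $(\xi_{m+j})_{j\ge0}$ of an exit. This gives the last assertion of (c). Comparing the two points in \eqref{eq:commute} with $\xi_{m+j}$ and $f^j(\xi_m)$ gives that inequality, which is trivial for $y\in K'$.
\end{proof}

A \emph{window} is a word formed by consecutive letters of a sequence. For a family $\cP$, let $Q(n)$ be the least number of words such that each window of length $n$ of each truncation of a member of $\cP$ is $\eps$-close to one of them. For $R\ge1$ define the \emph{ramp}
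\[
\Lambda_R(z)=B_0(z)^RB_1(z)^R\cdots B_M(z)^R.
\]
A ramp passes through $z$ at least $R$ times. The point of the next lemma is that its cost does not depend on $R$.

\begin{lemma}\label{lem:count}
The following estimates hold with constants $C$ depending only on $M$, $\kappa$, $|Z|$ and, in {\rm(a)}, on $b$.
\begin{enumerate}[\rm(a)]
\item For one finite program with at most $b$ blocks, $Q(n)\le Cn$.
\item For the periodic programs $B(z)B(z)B(z)\cdots$, $z\in Z$, we have $Q(n)\le Cn(1+n/p)$.
\item For a finite set $\cG$ of positive integers and the programs $\Lambda_R(z)\,o^gB(z')$, where $z,z'\in Z$ and $g\in\cG$, we have
\[
Q(n)\le Cn\bigl(1+|\cG\cap[0,n)|\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
A window which meets no active position is $\eps$-close to $o^n$. In (a) there are at most $b(M+1)$ truncations, and each has at most $b(n+\kappa)$ windows meeting an active position. This proves (a).

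In (b) and (c) we may fix $z$ and $z'$. Call the first position of the replaced block the \emph{cut}. Windows which start at or after the cut are counted by (a) with $b=1$. Windows which end before the cut are windows of the program itself. The other windows, which we call \emph{crossing}, have fewer than $n$ possible positions relative to the cut.

(b) A crossing window is determined by its position, the new block, and the minimum of $\lceil n/p\rceil$ and the number of preceding blocks. A window of the program is $o^n$, or contains the positions $-1$ and $0$, or lies in the periodic part. In the last case it is determined by its position modulo $p$, and at most $n+\kappa$ residues give a window meeting an active position. Adding these counts proves (b).

(c) First consider the ramp alone; it is its own truncation at the last block. Number its blocks by $q=0,1,\dots$, and regard the preceding letters as copies of $B_0(z)$ with negative numbers. Block number $q$ is $B_a(z)$ with $a=\max\{0,\lfloor q/R\rfloor\}$. If $\lfloor q/R\rfloor=\lfloor q'/R\rfloor$, then for each $j\ge0$ the indices $a$ of the blocks numbered $q-j$ and $q'-j$ differ by at most one. So the left-infinite words ending with blocks $q$ and $q'$ are $\eps$-close.

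Consequently, a window of the ramp ending in block $q$ is determined up to $\eps$ by $\lfloor q/R\rfloor$ and by the position of its last letter in that block. At most $n+\kappa$ of these positions give a window meeting an active position. Likewise, a crossing window of a truncation at block $q$ is determined up to $\eps$ by $\lfloor q/R\rfloor$, its position relative to the cut, and the new block. So $Q(n)\le Cn$ for the ramp.

The remaining truncations are $\Lambda_R(z)\,o^gB_a(z')$. Their windows have already been counted unless they meet both the ramp and the last block. That requires $g<n$, and for each such $g$ there are at most $n(M+1)$ such windows.
\end{proof}

\subsection{Passing to the limit}

We shall build stages $K_0\subset K_1\subset\cdots$. Put $r_l=r_{K_l}$ and $\eps_l=2^{-l}$. \emph{Step $l$} obtains $K_l$ from $K'=K_{l-1}$ by Lemma~\ref{lem:blocks}(c), with $\eps=\eps_l$, some $\nu=\nu_l$, and a family of programs with counting function $Q_l$. The blocks may come from an earlier stage. A step may be \emph{void}, in which case $K_l=K_{l-1}$ and $Q_l=0$.

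\begin{lemma}\label{lem:limit}
Suppose that $\bigcup_lK_l$ is dense in $X$ and that, for a positive function $\Phi$,
\begin{equation}\label{eq:budget}
Q_l(n)\le\eps_l\,\Phi(n)\qquad(l\ge1,\ n>\nu_l).
\end{equation}
Then $f$ extends continuously to $X$, and for every $\eps>0$ there is $k$ such that
\begin{equation}\label{eq:final}
s_f(n,\eps)\le s_{f|_{K_k}}(n,\eps_k)+\Phi(n)\qquad(n\ge1).
\end{equation}
Moreover, for every $k\ge0$,
\begin{equation}\label{eq:telescope}
d(r_kf^jy,f^jr_ky)\le\eps_k\qquad\bigl(y\in X,\ 0\le j\le\min\nolimits_{l>k}\nu_l\bigr).
\end{equation}
\end{lemma}

\begin{proof}
By compactness, $\rho_k=\max_yd(y,r_ky)$ tends to $0$. For $l>k$ and $j\le\nu_l$, inequality \eqref{eq:commute} gives
\[
d(r_kf^jr_ly,\,r_kf^jr_{l-1}y)\le\eps_l .
\]
Summing over $l$ proves \eqref{eq:telescope} on $\bigcup_lK_l$. In particular $d(fy,fr_ky)\le\rho_k+\eps_k$ there. So $f$ is a uniform limit of uniformly continuous maps on a dense set. It therefore extends to $X$, and so does \eqref{eq:telescope}.

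Choose $k$ with $2(\rho_k+3\eps_k)\le\eps$, fix $n$, and let $y\in\bigcup_lK_l$. As long as $y\in K_l\setminus K_{l-1}$ with $l>k$ and $n\le\nu_l$, replace $y$ by $r_{l-1}y$. Altogether these replacements move the word $(r_kf^jy)_{j<n}$ by at most $\eps_k$.

If the final point is in $K_k$, its word is $\eps_k$-close to one of $s_{f|_{K_k}}(n,\eps_k)$ fixed words. Otherwise it is in $K_l\setminus K_{l-1}$ with $l>k$ and $n>\nu_l$. Then its word is $3\eps_l$-close to the $r_k$-image of one of $Q_l(n)$ fixed words, and $3\eps_l\le2\eps_k$. By \eqref{eq:budget}, the total number of these words is at most the right-hand side of \eqref{eq:final}. The orbit segment of the original point is $(\rho_k+3\eps_k)$-close to one of them. By density the same holds for every point of $X$, which proves \eqref{eq:final}.
\end{proof}

By Lemma~\ref{lem:attach}(c), the first term in \eqref{eq:final} is $O(n^2)$. It is $O(n)$ if all the programs used are finite.

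\subsection{Proof of the main theorem}\label{ss:proof}

A map with growth $O(a_n)$, or with finite polynomial entropy, has zero topological entropy. So Lemma~\ref{lem:gate} and Proposition~\ref{prop:lower} give (i)$\Rightarrow$(iv) in (A), (i)$\Rightarrow$(iii) in (B), and both lower bounds in (C). It remains to construct the maps.

\medskip\noindent\emph{The common scheme.}
Let $\Phi(n)=n\omega(n)$, where $\omega$ is positive and tends to infinity. Fix a dense sequence of cut points $z_1=o',z_2,\dots$, and put $Z_k=\{z_1,\dots,z_k\}$. Round $k\ge1$ consists of steps $3k-2$, $3k-1$ and $3k$. The constants of Lemma~\ref{lem:count} are always known before $\nu$ has to be chosen.

At step $l=3k-2$ we put $z_k$ into the stage. The step is void if $z_k\in K_{l-1}$. Otherwise $z=r_{l-1}(z_k)$ lies in $K_{l-1}^\circ$. We take blocks for $K_{l-1}$ and $\{z\}$, and use the single program $B(z)$ together with the last assertion of Lemma~\ref{lem:attach}. This is allowed because the proof of Lemma~\ref{lem:blocks}(c) does not use Lemma~\ref{lem:attach}(b). By Lemma~\ref{lem:count}(a), condition \eqref{eq:budget} holds if $\nu_l$ is large.

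Next we prepare the data for step $3k+2$, one round in advance. Apply Lemma~\ref{lem:blocks} to $K_{3k-2}$, $Z_k$ and $\eps_{3k+2}$, and let $C$ be the constant of Lemma~\ref{lem:count}(c). Choose $\nu_{3k+2}$ such that $2C\le\eps_{3k+2}\,\omega(n)$ for $n>\nu_{3k+2}$. This gives blocks of some length $p_k$. Choose a set $\cG_k$ of positive integers, one from each residue class modulo $p_k$, so sparse that
\[
2C\,|\cG_k\cap[0,n)|\le\eps_{3k+2}\,\omega(n)\qquad(n\ge1).
\]
Put $m_k=k+p_k+\max\cG_k$.

Step $3k-1$ is void if $k=1$. For $k\ge2$ it uses the data prepared in round $k-1$ and the programs
\[
\Lambda_R(z)\,o^gB(z')\qquad(z,z'\in Z_{k-1},\ g\in\cG_{k-1}),\quad\text{with }R=m_k.
\]
Condition \eqref{eq:budget} holds because the estimate in Lemma~\ref{lem:count}(c) does not depend on $R$.

Step $3k$ will be specified in each case below so that \eqref{eq:budget} holds. Lemma~\ref{lem:limit} then gives a map $f\colon X\to X$.

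This map is mixing. Indeed, each $t\in[m_{k-1},m_k]$ can be written as $g+ap_{k-1}$ with $g\in\cG_{k-1}$ and $1\le a\le R$. Since the ramp ends with $B(z)^R$, the corresponding program contains the letter $z$ and, $t$ places later, the letter $z'$. By Lemma~\ref{lem:attach}(b), some point within $\eps_{3k-1}$ of $z$ is mapped by $f^t$ to within $\eps_{3k-1}$ of $z'$. For fixed $z,z'$ this holds for all large $k$. Since $m_k\to\infty$, the corresponding intervals $[m_{k-1},m_k]$ cover all large integers.

\medskip\noindent\emph{Part \textup{(A)}.}
Take $\omega(n)=\min\{a_n/n,\log(n+1)\}$ and let all steps $3k$ be void. By \eqref{eq:final}, the mixing map $f$ has growth $O(a_n)$ and $\hpol(f)\le1$. This proves (ii).

For (iii), omit the preparations. At step $3k-1$ take blocks for $K_{3k-2}$ and $Z_k$, and use the programs $B(z)\,o^gB(z')$ with $z,z'\in Z_k$ and $0\le g\le k$. Their number does not depend on $\nu$, so Lemma~\ref{lem:count}(a) again yields \eqref{eq:budget}, and the same growth bounds follow. These programs realize $k+1$ consecutive transition times from near $z$ to near $z'$. Hence $f$ is weakly mixing.

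Here $K_l=K_l^\circ$ for all $l$. By (S1) and (S2) we may take the numbers $\nu_l$ strictly increasing and so large that $f^{\nu_l}$ maps $\{y\in K_{l-1}:d(o,y)\ge1\}$ to $\{o\}$. The open set $\Omega=\{y\in X:d(o,r_0y)>3\}$ contains $o'$. For $y\in\Omega$ we have $f^{\nu_l}r_{l-1}y=o$, so \eqref{eq:telescope} gives $d(o,r_0f^{\nu_l}y)\le1$. Thus $f^{\nu_l}(\Omega)\cap\Omega=\emptyset$ for all $l$, and $f$ is not mixing.

In both cases the dense connected set $\bigcup_lK_l$ contains every cut point. By (S2), every cut point is eventually mapped to $o$, and so is not a transitive point. Let $U$ be a branch with $o\notin\oU$, and let $f^N$, $N\ge1$, map its root to $o$. Then $U$ is a gate for the transitive map $f^N$, and $\hpol(f^N)\le1$. By Proposition~\ref{prop:lower}(c), $U$ is null for every invariant probability measure. Countably many such branches cover $X\setminus\{o\}$, so the Dirac measure at $o$ is the only invariant probability measure. Every minimal set carries such a measure, so $o$ is the only minimal point.

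\medskip\noindent\emph{Part \textup{(B)}.}
Take $\Phi(n)=n^2$. At step $l=3k$ take blocks for $K_{l-1}$ and $Z_k$, and use the periodic programs $B(z)B(z)\cdots$, $z\in Z_k$. Since $p\ge\nu_l$, Lemma~\ref{lem:count}(b) gives $Q_l(n)\le2Cn^2/\nu_l$ for $n>\nu_l$. So \eqref{eq:budget} holds if $\nu_l$ is large. The step creates a periodic point within $\eps_l$ of each point of $Z_k$. Therefore the mixing map $f$ has dense periodic points. By \eqref{eq:final} it has growth $O(n^2)$, and hence $O(a_n)$.

\medskip\noindent\emph{Part \textup{(C)}.}
For $1\le\alpha<\infty$ put $\alpha_k=\alpha$ and $\Phi(n)=n^\alpha\log(n+1)$. For $\alpha=\infty$ put $\alpha_k=k$ and $\Phi(n)=n^2e^{\sqrt n}$. For odd $k$, let step $3k$ be void if $\alpha<2$, and as in part (B) if $\alpha\ge2$.

For even $k$ and $l=3k$, take blocks for $K_{l-1}$ and $\{o'\}$. Write $B=B(o')$ and $b=\lceil\alpha_k\rceil$. For an integer $H$ to be chosen last, select $\lfloor H^{\alpha_k-1}\rfloor$ distinct integer vectors $(g_1,\dots,g_b)\in[H,2H)^b$, and use the programs
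\[
B\,o^{g_1p}B\,o^{g_2p}\cdots B\,o^{g_bp}B .
\]
A window of length $n\le H$ meets at most one block, so Lemma~\ref{lem:count}(a) gives $Q_l(n)\le Cn$ for such $n$. For $n>H$ it gives $Q_l(n)\le CnH^{\alpha_k-1}$. In both cases $Q_l(n)\le Cn^{\alpha_k}$, where $C$ depends neither on $\nu_l$ nor on $H$. Since $n^{\alpha_k}=o(\Phi(n))$, we can fix $\nu_l$, and with it $p$, so that \eqref{eq:budget} holds for every $H$.

On the full orbit $(e_j)$ tracing each of these programs, take the points $e_{-ap}$ with $0\le a<H$. At times congruent to $i_*$ modulo $p$, their orbits are within $\eps_l$ of $o$ or of $o'$. The pattern of these alternatives up to time $5bpH$ determines $a$ and $(g_1,\dots,g_b)$. Since $d(o,o')=4$, we get
\[
s_f(5bpH,1)\ge H\lfloor H^{\alpha_k-1}\rfloor\ge(5bpH)^{\alpha_k-1/k},
\]
provided that $H\ge k$ is chosen large enough. Thus $\hpol(f)\ge\alpha$. By \eqref{eq:final}, $\hpol(f)\le\alpha$ and $f$ has zero topological entropy.

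The map $f$ is mixing, and for $\alpha\ge2$ its periodic points are dense. In that case a suitable countable convex combination of periodic measures is an invariant measure with full support. \qed

\end{document}
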